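\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\SB}{\mathbf{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{LEM}{Lemma}[section]
\newtheorem{THM}[LEM]{Theorem}
\newtheorem{PROP}[LEM]{Proposition}
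\newtheorem{COR}[LEM]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[LEM]{Definition}
\newtheorem{REM}[LEM]{Remark}

\begin{document}

\title{Stable base loci are not computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether a line bundle on a smooth quasi-projective variety over $\QQ$ is semiample. For a nef and big line bundle on a smooth projective variety, it is undecidable whether a given point lies in the stable base locus, and whether some multiple has no fixed component.

More precisely, for every recursively enumerable set $\Sigma\subset\NN$, we construct a family over the affine line of nef and big line bundles on projective bundles over $\PP^1\times\PP^b$, whose stable base locus drops at $a\in\NN$ exactly when $a\in\Sigma$.

We conclude that membership in the null cone of a linear representation of a connected solvable group is undecidable. Hence finite separating sets of invariants, which always exist, cannot be computed.
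\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper answers in the negative the question whether the stable base locus of a line bundle can be found by an algorithm. For a line bundle $L$ on a variety $X$, the \emph{stable base locus} is the closed subset
$$
\SB(L)=\bigcap_{k\geq 1}\Bs(L^k).
$$
It is empty if and only if $L$ is \emph{semiample}, i.e.\ some positive power of $L$ is globally generated. If $X$ is projective, each set $\Bs(L^k)$ can be computed from the equations of $X$ and a presentation of $L$. Since $X$ is noetherian, one of these sets equals $\SB(L)$. The difficulty is to tell which one.

There is a good answer when $L$ is positive with respect to the canonical class. J.~Koll\'ar proved in \cite{Kol} that if $X$ is a smooth projective variety in characteristic zero, $L$ is nef and $L\otimes\omega_X^{-1}$ is nef and big, then $L^k$ is globally generated for an explicit $k$ depending only on $\dim X$. For a general nef and big $L$, the example of O.~Zariski \cite{Zar} shows that $\SB(L)$ may depend on whether a point of an elliptic curve is torsion. This excludes a bound in terms of numerical invariants. It does not exclude an algorithm, because torsion points can be recognised. The irregular behaviour of $\SB(L)$ led M.~Nakamaye \cite{Nak}, and then L.~Ein, R.~Lazarsfeld, M.~Musta\c{t}\u{a}, M.~Nakamaye and M.~Popa \cite{ELMNP}, to study the numerical approximations $\SB_-(L)\subset\SB(L)\subset\SB_+(L)$.

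We show that between these two approximations the stable base locus is as complicated as the halting problem. This happens already in a one-parameter family of rational varieties of Picard number three.

\vspace{0.3cm}
\noindent
\textbf{Theorem A.}
\textit{(see Theorem \ref{thm_family})
Let $\Sigma\subset\NN$ be a recursively enumerable set. There exist a family $X_a$, $a\in\AAA^1_{\QQ}$, of projective bundles over $\PP^1\times\PP^b$, a family of nef and big line bundles $L_a$ on $X_a$, and families of closed subsets $Z_a\subsetneq W_a\subset X_a$, such that, for $a\in\NN$,
$$
\SB(L_a)=\begin{cases} Z_a & \textrm{if } a\in\Sigma,\\ W_a & \textrm{if } a\notin\Sigma.\end{cases}
$$}
\vspace{0.3cm}

We call a line bundle \emph{mobile} if its stable base locus has codimension at least two, i.e.\ if some multiple defines a non-empty linear system without fixed components. A non-recursive $\Sigma$ in Theorem A gives

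\vspace{0.3cm}
\noindent
\textbf{Theorem B.}
\textit{(see Theorem \ref{thm_undecidable})
Each of the following questions about varieties over $\QQ$ is undecidable, even for rational varieties of one fixed dimension.
\begin{enumerate}
\item Is a given line bundle on a smooth quasi-projective variety semiample?
\item Is a given nef and big line bundle on a smooth projective variety mobile?
\item Does a given rational point of a smooth projective variety lie in the stable base locus of a given nef and big line bundle?
\end{enumerate}}
\vspace{0.3cm}

These questions are geometric, as the answers do not change under an extension of the base field. Other undecidable geometric questions are known. For instance, B.~Poonen proved in \cite{Poo1} that one cannot decide whether a smooth projective variety has an automorphism mapping a given point into a given subvariety; see \cite{Poo2} for a survey. We are not aware of an earlier result of this kind for base loci. The varieties in (1) are not complete. \emph{We do not settle whether semiampleness is decidable on complete varieties}, since $Z_a$ in Theorem A is never empty.

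The proof starts from the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat, Dav} and from a known translation of Diophantine equations into linear differential equations. The operator $\Phi(y_1\partial_1,\ldots,y_g\partial_g)$ multiplies the monomial $y^\mu$ by $\Phi(\mu)$, so it kills a non-zero polynomial if and only if $\Phi$ has a zero in $\NN^g$. This device goes back to A.~Adler \cite{Adl}. It was used by J.~Denef and L.~Lipshitz \cite{DL} for power series solutions, and by S.~Abramov and M.~Petkov\v{s}ek \cite{AP} for polynomial ones.

Two obstacles separate such an equation from a base locus. First, sections of the powers of a line bundle form a ring, while solutions of a differential equation of higher order do not. We place the solutions in a square zero ideal. The derivatives are produced by pinching $\PP^1\times\PP^g$ along vector fields (\emph{cf.} the gluings studied by M.~Reid \cite{Rei}). The result is a non-reduced projective scheme $W$ with a nef line bundle $M$, whose stable base locus detects whether the equation is solvable. That nilpotents obstruct semiampleness in characteristic zero is the phenomenon behind the example of S.~Keel \cite[Section 3]{Keel}.

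Second, we have to pass from $W$ to a smooth variety without changing the stable base locus. The following result does this for any scheme structure on $W$.

\vspace{0.3cm}
\noindent
\textbf{Theorem C.}
\textit{(see Theorem \ref{thm_transfer} and Lemma \ref{lem_adapted})
Let $W\subset\PP^1\times\PP^b$ be a closed subscheme on which $M=\cO(-c,1)$ is nef, for some $c\geq0$. Then $W$ embeds into a projective bundle $X$ over $\PP^1\times\PP^b$, and $M|_W$ extends to a nef and big line bundle $L$ on $X$ with $\SB(L)=\SB(M|_W)$.}
\vspace{0.3cm}

Theorem A can be restated in the language of invariant theory. H.~Derksen and G.~Kemper proved that every representation of a linear algebraic group has a finite \emph{separating set}, i.e.\ finitely many invariants which distinguish the same pairs of points as all invariants do \cite[Theorem 2.3.15]{DK}. Their proof uses the noetherian property. For reductive groups such a set can be computed \cite{Kem}. For general groups it cannot.

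\vspace{0.3cm}
\noindent
\textbf{Corollary.}
\textit{(see Corollary \ref{cor_nullcone})
There is a group $G=\GG_a^m\rtimes\GG_m^2$ for which it is undecidable whether the invariants of a given linear representation of $G$ separate a given vector from $0$. In particular, no algorithm computes finite separating sets for representations of $G$.}
\vspace{0.3cm}

\textbf{Structure of the paper.}
In Section \ref{sec_transfer} we attach a projective bundle to a subscheme of $\PP^1\times\PP^b$ (see Section \ref{ssec_bundle}), and prove that sections lift from the subscheme to the bundle (see Section \ref{ssec_lifting}).

In Section \ref{sec_scheme} we attach a projective scheme to a Diophantine equation (see Sections \ref{ssec_algebra} and \ref{ssec_W}). We compute the stable base locus of its tautological line bundle in Section \ref{ssec_sections}. This section is independent of Sections \ref{ssec_bundle} and \ref{ssec_lifting}.

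In Section \ref{sec_undecidable} we combine the two constructions. We prove Theorems A and B in Sections \ref{ssec_family} and \ref{ssec_decision}, and treat invariants in Section \ref{ssec_invariants}.

\vspace{0.3cm}
\textbf{Notation.}
All schemes are of finite type over $\QQ$. The set $\NN$ contains $0$. For $\alpha\in\NN^g$, we write $|\alpha|=\sum\alpha_i$, and $e_1,\ldots,e_g$ is the standard basis of $\NN^g$.

We write $L^k$ for the tensor power of a line bundle. We use the same letter for a line bundle and for its pull-back to a projective bundle.

As an input for an algorithm, a projective variety is given by homogeneous equations, an open subset by the equations of its complement, and a line bundle by a presentation of a graded module.

\section{From a subscheme to a smooth variety}\label{sec_transfer}

We realise a subscheme $W\subset\PP^1\times\PP^b$ inside a projective bundle as the zero scheme of a section of a vector bundle which is negative along $W$. The negativity removes the obstructions to extending sections from $W$.

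\subsection{Stable base loci and Fujita vanishing}\label{ssec_prelim}~\\

For a line bundle $L$ on a scheme $X$, we denote by $\Bs(L)$ the closed subset of points at which the global sections do not generate $L$. By taking powers of sections, we get $\Bs(L^{kl})\subset\Bs(L^k)$. Hence $\SB(L)=\Bs(L^k)$ for all sufficiently divisible $k$. In particular, $\SB(L)=\SB(L^m)$ for $m\geq1$, and $\SB(L)$ is determined by the sections of $L^k$ with $k\gg0$.

We shall use the vanishing theorem of T.~Fujita.

\begin{THM}\cite{Fuj}, \cite[Theorem 1.4.35]{Laz}\label{thm_fujita}
Let $H$ be an ample line bundle and $\cR$ a coherent sheaf on a projective scheme $X$. There exists $k_1$ such that $H^i(X,\cR\otimes H^k\otimes D)=0$, for all $i>0$, all $k\geq k_1$ and all nef line bundles $D$.
\end{THM}

\subsection{The projective bundle attached to a subscheme}\label{ssec_bundle}~\\

Let $Y=\PP^1\times\PP^b$ with $b\geq1$, and let $M=\cO_Y(-c,1)$ with $c\geq0$. Let $W\subset Y$ be a closed subscheme such that $M|_W$ is nef.

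\begin{DEF}\label{def_adapted}
A line bundle $A$ on $Y$ is \emph{adapted} to $W$ if $A$ and $A\otimes M$ are ample, and there exists $k_0$ such that
$$
H^1(W,A^j\otimes M^k)=0,\quad\textrm{for all } j\geq1 \textrm{ and } k\geq k_0.
$$
\end{DEF}

\begin{LEM}\label{lem_adapted}
For $e\gg0$, the line bundle $\cO_Y(e,e)$ is adapted to $W$.
\end{LEM}
\begin{proof}
The ampleness holds for $e>c$. For the vanishing, apply Theorem \ref{thm_fujita} on $W$ to $\cR=\cO_W$, $H=\cO_W(1,1)$ and $D=A^{j-1}\otimes M^k|_W$.
\end{proof}

Fix an adapted $A$. Choose a vector bundle $\cG=\cO_Y(l,l)^{\oplus r}$, with $l\geq0$, and a section $f$ of $\cG$ whose zero scheme is $W$. Since $\cG\otimes A$ is globally generated, there exists a surjection
$$
\psi\colon (A^{-1})^{\oplus N}\to\cG.
$$
We take $N\geq r+2$. Then
\begin{equation}\label{eqtn_K}
\cK=\ker\big((\psi,-f)\colon (A^{-1})^{\oplus N}\oplus\cO_Y\to\cG\big)
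\end{equation}
is a vector bundle of rank at least $3$. Let $X\to Y$ be the bundle of lines in $\cK$, and $\xi^{-1}\subset\cK$ the tautological line bundle on $X$. We put
$$
L=M\otimes\xi^2.
$$

The components of the embedding $\xi^{-1}\to(A^{-1})^{\oplus N}\oplus\cO_X$ are sections
$$
s_1,\ldots,s_N\in H^0(X,\xi\otimes A^{-1}),\qquad t\in H^0(X,\xi).
$$
The open subset $\{t\neq0\}$ is a torsor over $Y$ under the vector bundle $\ker\psi$. It is a variant of the affine torsor of J.-P.~Jouanolou \cite{Jou}, modified so as to have a section over $W$.

\begin{LEM}\label{lem_bundle}
\begin{enumerate}
\item The zero scheme of $(s_1,\ldots,s_N)$ maps isomorphically onto $W$. It has codimension at least two in $X$, and $\xi$ is trivial on it.
\item The line bundle $\xi$ is globally generated, and $\xi\otimes H$ is ample for every ample line bundle $H$ on $Y$.
\end{enumerate}
\end{LEM}
\begin{proof}
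The variety $X$ is defined by the equation $\psi(s)=ft$ in the bundle of lines in $(A^{-1})^{\oplus N}\oplus\cO_Y$. In the latter bundle, the equations $s_1=\ldots=s_N=0$ define a section over $Y$, along which $t$ trivialises $\xi$. On this section the equation of $X$ becomes $f=0$. As the fibers of $X\to Y$ have dimension at least two, (1) follows.

The bundle $\cK^\vee$ is a quotient of $A^{\oplus N}\oplus\cO_Y$. Ample line bundles on $Y$ are globally generated, hence so is $\cK^\vee$. The bundle $\cK^\vee\otimes H$ is a quotient of a sum of ample line bundles, hence it is ample. This proves (2).
\end{proof}

From now on we regard $W$ as a subscheme of $X$. Then $L|_W\simeq M|_W$.

\begin{PROP}\label{prop_nef_big}
The line bundle $L$ is nef and big, and $\Bs(L)\subset W$.
\end{PROP}
\begin{proof}
We have
\begin{equation}\label{eqtn_decomposition}
L=(\xi\otimes A^{-1})\otimes(\xi\otimes A\otimes M).
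\end{equation}
The first factor is generated outside $W$ by $s_1,\ldots,s_N$. The second one is ample and globally generated by Lemma \ref{lem_bundle}. Thus $L$ is big and $\Bs(L)\subset W$. In particular, $L$ has non-negative degree on every integral curve not contained in $W$. On curves in $W$ its degree is non-negative because $M|_W$ is nef.
\end{proof}

\subsection{Lifting of sections}\label{ssec_lifting}~\\

Let $\cI\subset\cO_X$ be the ideal of $W$. By Lemma \ref{lem_bundle}, the sections $s_i$ give an exact sequence of coherent sheaves
\begin{equation}\label{eqtn_relations}
0\to\cR\to(A\otimes\xi^{-1})^{\oplus N}\to\cI\to0.
\end{equation}
For $0\leq j\leq k$, we put
$$
L_{k,j}=L^k\otimes(A\otimes\xi^{-1})^j=M^k\otimes A^j\otimes\xi^{2k-j}.
$$
We have no control over the sheaf $\cR$, since $W$ is arbitrary. What replaces such control is that $M$ is ample relative to the projection to a curve.

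\begin{LEM}\label{lem_H2}
For $k\gg0$, we have $H^2(X,\cR\otimes L_{k,j})=0$ for all $0\leq j\leq k$.
\end{LEM}
\begin{proof}
Let $F=\cO_Y(1,0)$. The line bundle $H=\xi\otimes M\otimes F^{c+1}=\xi\otimes\cO_Y(1,1)$ is ample on $X$. Put $q=(c+1)k$. Then
$$
L_{k,j}\otimes F^q=H^k\otimes(A^j\otimes\xi^{k-j}),
$$
and both $A^j\otimes\xi^{k-j}$ and $F$ are nef. By Theorem \ref{thm_fujita}, there exists $k_1$ such that, for $k\geq k_1$ and $0\leq j\leq k$, the sheaves $\cR\otimes L_{k,j}\otimes F^q$ and $\cR\otimes L_{k,j}\otimes F^{2q}$ have no higher cohomology.

The $q$-th powers of the two coordinates on $\PP^1$ give an exact sequence of vector bundles
$$
0\to\cO_X\to(F^q)^{\oplus2}\to F^{2q}\to0.
$$
It remains exact after tensoring with $\cR\otimes L_{k,j}$. In the resulting exact sequence
$$
H^1(X,\cR\otimes L_{k,j}\otimes F^{2q})\to H^2(X,\cR\otimes L_{k,j})\to H^2(X,\cR\otimes L_{k,j}\otimes F^q)^{\oplus2}
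$$
both outer terms vanish.
\end{proof}

\begin{THM}\label{thm_transfer}
Let $M|_W$ be nef, let $A$ be adapted to $W$, and let $(X,L)$ be as above. Then $L$ is nef and big, the restriction $H^0(X,L^k)\to H^0(W,M^k)$ is surjective for $k\gg0$, and $\SB(L)=\SB(M|_W)$.
\end{THM}
\begin{proof}
The first statement is Proposition \ref{prop_nef_big}. Let $k\gg0$. By Lemma \ref{lem_H2} and sequence \eqref{eqtn_relations}, we have surjections
\begin{equation}\label{eqtn_surj1}
H^1(X,L_{k,j+1})^{\oplus N}\to H^1(X,\cI\otimes L_{k,j}),\qquad 0\leq j<k.
\end{equation}
Since $\xi$ is trivial on $W$, the restriction of $L_{k,j}$ to $W$ is $A^j\otimes M^k$. As $A$ is adapted, we also have surjections
\begin{equation}\label{eqtn_surj2}
H^1(X,\cI\otimes L_{k,j})\to H^1(X,L_{k,j}),\qquad 1\leq j\leq k.
\end{equation}
The line bundle $L_{k,k}=(\xi\otimes A\otimes M)^k$ is a high power of an ample one, so $H^1(X,L_{k,k})=0$. Applying \eqref{eqtn_surj1} and \eqref{eqtn_surj2} in turn, we descend from $j=k$ to $j=0$ and obtain $H^1(X,\cI\otimes L^k)=0$. This is the surjectivity of the restriction.

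It follows that $\Bs(L^k)\cap W=\Bs(M^k|_W)$, for $k\gg0$. Since $\Bs(L)\subset W$, we conclude that $\SB(L)=\SB(M|_W)$.
\end{proof}

\section{The projective scheme of a Diophantine equation}\label{sec_scheme}

We rewrite a Diophantine equation as a system of linear differential equations of first order. We impose each equation of the system as a gluing condition over one point of a projective line. Since global functions on the line are constant, a global section has to satisfy all the equations at once.

\subsection{Diophantine equations and Euler operators}\label{ssec_diophantine}~\\

\begin{THM}\cite{Mat}, \cite{Dav}\label{thm_DPRM}
For every recursively enumerable $\Sigma\subset\NN$, there exists a polynomial $\Phi\in\ZZ[a,n_1,\ldots,n_g]$ such that $a\in\NN$ belongs to $\Sigma$ if and only if $\Phi(a,\mu)=0$ for some $\mu\in\NN^g$.
\end{THM}

We fix such a polynomial and write it as
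$$
\Phi=\sum_{\alpha\in\NN^g,\ |\alpha|\leq d}\varphi_\alpha(a)\,n_1^{\alpha_1}\cdots n_g^{\alpha_g}.
$$
After adding a variable and replacing $\Phi$ by $\Phi^2+n_{g+1}^2$, we may assume that $g\geq1$ and that
\begin{equation}\label{eqtn_monic}
\varphi_\beta=1\quad\textrm{for some }\beta.
\end{equation}

Consider the polynomial ring $\QQ[y]=\QQ[y_0,\ldots,y_g]$ with the standard grading, and its commuting derivations
$$
\theta_i=y_i\frac{\partial}{\partial y_i},\qquad 1\leq i\leq g.
$$
For $\mu\in\NN^g$ with $|\mu|\leq n$, put $y^{n,\mu}=y_0^{n-|\mu|}y_1^{\mu_1}\cdots y_g^{\mu_g}$. These monomials form a basis of $\QQ[y]_n$, and
\begin{equation}\label{eqtn_eigen}
\Phi(a,\theta_1,\ldots,\theta_g)\,y^{n,\mu}=\Phi(a,\mu)\,y^{n,\mu}.
\end{equation}

\subsection{A sheaf of graded algebras}\label{ssec_algebra}~\\

In Sections \ref{ssec_algebra} and \ref{ssec_W}, the ring $\Lambda$ is either the polynomial ring $\QQ[a]$, or the field $\QQ$ with a chosen element $a$.

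Let $C$ and $B$ be two copies of $\PP^1_\QQ$, and let $z$ be the affine coordinate on $C$. Let $h\colon C\to B$ be the morphism of degree $g+1$ given by a polynomial with derivative $\prod_{i=1}^g(z-i)$. We call the points $z=-1,0,1,\ldots,g$ \emph{marked}, and denote their sum by $\Delta$. It is a divisor of degree $g+2$ on $C$.

Let
$$
E=\QQ\oplus\bigoplus_{|\alpha|\leq d}\QQ\,\eps_\alpha,\qquad\eps_\alpha\eps_{\alpha'}=0\ \textrm{ for all }\alpha,\alpha'.
$$
Consider the sheaf of algebras $\cB=h_*\cO_C\otimes E\otimes\Lambda[y]$ on $B$, graded by the degree in $y$. We identify quasi-coherent $\cO_B\otimes\Lambda$-modules with quasi-coherent sheaves on $B_\Lambda=B\times\Spec\Lambda$. A section of $\cB_n$ over an open subset $V\subset B$ has the form
$$
u+\sum_\alpha v_\alpha\eps_\alpha,\qquad u,v_\alpha\in\cO_C(h^{-1}V)\otimes\Lambda[y]_n.
$$
If a marked point $i\in\{1,\ldots,g\}$ lies in $h^{-1}V$, we put
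$$
\nabla_iw=\Big(\frac{\partial w}{\partial z}+\theta_iw\Big)\Big|_{z=i}\in\Lambda[y],\qquad w\in\cO_C(h^{-1}V)\otimes\Lambda[y].
$$

\begin{DEF}\label{def_A}
The subsheaf $\cA_n\subset\cB_n$ consists of the sections which satisfy the following conditions at those marked points which lie in $h^{-1}V$:
\begin{align}
&\nabla_iu=0, && 1\leq i\leq g,\tag{A1}\\
&\nabla_iv_\alpha=v_{\alpha+e_i}|_{z=i}, && 1\leq i\leq g,\ |\alpha|<d,\tag{A2}\\
&\textstyle\sum_\alpha\varphi_\alpha(a)\,v_\alpha|_{z=0}=0,\tag{A3}\\
&v_0=n\,u\quad\textrm{at }z=-1,\ y=(1,\ldots,1).\tag{A4}
\end{align}
We put $\cA=\bigoplus_{n\geq0}\cA_n$.
\end{DEF}

\begin{LEM}\label{lem_subalgebra}
\begin{enumerate}
\item $\cA$ is a quasi-coherent graded $\cO_B\otimes\Lambda$-subalgebra of $\cB$.
\item Its formation commutes with every specialisation $\QQ[a]\to\QQ$.
\item $\cA_n$ contains $h_*\cO_C(-2\Delta)\otimes E\otimes\Lambda[y]_n$.
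\end{enumerate}
\end{LEM}
\begin{proof}
As $h'(i)=0$, the operator $\nabla_i$ is $\cO_B\otimes\Lambda$-linear. Therefore $\cA_n$ is the kernel of an $\cO_B\otimes\Lambda$-linear map $\cB_n\to\cQ_n$, where $\cQ_n$ is a finite sum of skyscraper sheaves, one for each equation. The stalks of $\cQ_n$ are free $\Lambda$-modules. The map depends only on the first jets in $z$ at the marked points, which gives (3).

The unit of $\cB$ lies in $\cA_0$. The product of sections $u+\sum v_\alpha\eps_\alpha$ of $\cA_n$ and $u'+\sum v'_\alpha\eps_\alpha$ of $\cA_{n'}$ is
$$
uu'+\sum_\alpha(uv'_\alpha+u'v_\alpha)\eps_\alpha.
$$
It satisfies (A1) by the Leibniz rule. Since $\nabla_iu=\nabla_iu'=0$, the same rule gives
$$
\nabla_i(uv'_\alpha+u'v_\alpha)=u|_{z=i}\nabla_iv'_\alpha+u'|_{z=i}\nabla_iv_\alpha,
$$
which implies (A2). Condition (A3) is clear. At the point in (A4) we have $uv'_0+u'v_0=(n+n')uu'$. This proves (1).

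Over an affine $V$, the first jets of $u$ and of all $v_\alpha$ at the marked points can be prescribed independently. Each equation contains, with coefficient $1$, a component of these jets which occurs in no other equation. For (A1) and (A2), it is the derivative in $z$ at $z=i$ of $u$ and of $v_\alpha$, respectively. For (A3), it is $v_\beta|_{z=0}$, with $\beta$ as in \eqref{eqtn_monic}. For (A4), it is the coefficient of $y_0^n$ in $v_0|_{z=-1}$. Thus $\cB_n\to\cQ_n$ is surjective. Since $\cQ_n$ is flat over $\Lambda$, the sequence $0\to\cA_n\to\cB_n\to\cQ_n\to0$ remains exact under specialisation. This proves (2).
\end{proof}

\begin{LEM}\label{lem_finite}
Every closed point of $B$ has an affine neighbourhood $V$ with the following property. There exist units $\gamma_0,\ldots,\gamma_g$ of $\cB_0(V)$ such that the elements $\eta_j=\gamma_jy_j$ lie in $\cA_1(V)$. Both $\cA(V)$ and $\cB(V)$ are finite modules over the polynomial ring $(\cO_B(V)\otimes\Lambda)[\eta_0,\ldots,\eta_g]$.
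\end{LEM}
\begin{proof}
Let $o\in B$ be a closed point. Take an affine neighbourhood $V$ of $o$ such that all the marked points of $h^{-1}V$ lie over $o$. For $0\leq j\leq g$, choose $c_j\in\cO_C(h^{-1}V)$ with value $1$ at each point over $o$, and with $c_j'(i)=-\delta_{ij}$ at each point $i\in\{1,\ldots,g\}$ over $o$. Shrinking $V$, we make all $c_j$ invertible. Choose also $\rho\in\cO_C(h^{-1}V)$ which equals $1$ at $z=-1$ and vanishes to order two at the other marked points, as far as these points lie in $h^{-1}V$. Put
$$
\gamma_j=c_j(1+\rho\,\eps_0).
$$
For $\eta_j=\gamma_jy_j$, we have $u=c_jy_j$, $v_0=\rho u$, and $v_\alpha=0$ for $\alpha\neq0$. Condition (A1) holds by the choice of $c_j$. The other three hold by the choice of $\rho$.

Since the $\gamma_j$ are units, $\cB(V)$ is the polynomial ring $\cB_0(V)[\eta_0,\ldots,\eta_g]$. It is finite over the noetherian ring $(\cO_B(V)\otimes\Lambda)[\eta_0,\ldots,\eta_g]$, hence so is its submodule $\cA(V)$.
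\end{proof}

\subsection{The scheme $W$}\label{ssec_W}~\\

We define
$$
W=\Proj\cA,\qquad\pi\colon W\to B_\Lambda.
$$

\begin{PROP}\label{prop_W}
\begin{enumerate}
\item The morphism $\pi$ is proper, $\cO_W(1)$ is a $\pi$-ample line bundle, and $\cO_W(n)=\cO_W(1)^n$.
\item For $n\gg0$, we have $\pi_*\cO_W(n)=\cA_n$ and $R^i\pi_*\cO_W(n)=0$ for $i>0$.
\item There is a finite surjective morphism $\nu\colon C\times\PP^g\times\Spec\Lambda\to W$ such that $\nu^*\cO_W(1)$ is the pull-back of $\cO_{\PP^g}(1)$. It pulls a section $u+\sum v_\alpha\eps_\alpha$ back to $u$.
\item There is a closed subset $Z\subset W$ with $\nu^{-1}(Z)=\{y_0=0\}$.
\end{enumerate}
\end{PROP}
\begin{proof}
Over $V$ as in Lemma \ref{lem_finite}, the elements $\eta_j$ of degree one define a finite morphism $\pi^{-1}(V_\Lambda)\to\PP^g\times V_\Lambda$, and $\cO_W(n)$ is the pull-back of $\cO(n)$. This gives (1). Statement (2) is Serre's theorem for the finite graded module $\cA(V)$, applied to a finite cover of $B$.

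The finite extension $\cA\subset\cB$ induces a finite surjective morphism $\Proj\cB\to W$. The reduced scheme underlying $\Proj\cB$ is defined by $\eps_\alpha=0$, and it equals $C\times\PP^g\times\Spec\Lambda$. This gives (3).

Finally, the preimage under $\nu$ of the zero set of $\eta_0$ is $\{y_0=0\}$ over $V$. As $\nu$ is surjective, these zero sets agree on overlaps, and they define $Z$.
\end{proof}

\subsection{Sections and cohomology}\label{ssec_sections}~\\

Now let $\Lambda=\QQ$. We write $W_a$ and $Z_a$ to indicate the dependence on $a\in\QQ$.

\begin{PROP}\label{prop_base_locus_W}
The line bundle $\cO_{W_a}(1)$ is nef. Its stable base locus is $Z_a$ if $\Phi(a,\mu)=0$ for some $\mu\in\NN^g$, and it is the whole of $W_a$ otherwise.
\end{PROP}
\begin{proof}
The line bundle is nef because so is its pull-back under the finite surjective morphism $\nu$.

Let $n\gg0$. Then $H^0(W_a,\cO(n))=H^0(B,\cA_n)$. In a global section $u+\sum v_\alpha\eps_\alpha$ of $\cB_n$, the coefficients do not depend on $z$. Thus they lie in $\QQ[y]_n$, and $\nabla_i$ acts on them as $\theta_i$.

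Condition (A1) says that $u=\lambda y_0^n$, for some $\lambda\in\QQ$. Condition (A2) says that $v_\alpha=\theta_1^{\alpha_1}\cdots\theta_g^{\alpha_g}v_0$, for all $\alpha$. Therefore, sections of $\cO_{W_a}(n)$ correspond to pairs $(\lambda,v_0)\in\QQ\times\QQ[y]_n$ such that
\begin{equation}\label{eqtn_system}
\Phi(a,\theta_1,\ldots,\theta_g)\,v_0=0,\qquad v_0(1,\ldots,1)=n\lambda.
\end{equation}
By Proposition \ref{prop_W}, the zero set of such a section is $Z_a$ if $\lambda\neq0$, and $W_a$ if $\lambda=0$.

If $\Phi(a,-)$ has no zero in $\NN^g$, then \eqref{eqtn_eigen} and \eqref{eqtn_system} force $v_0=0$, hence $\lambda=0$. If $\Phi(a,\mu)=0$, then $(1,\,n\,y^{n,\mu})$ solves \eqref{eqtn_system} for all $n\geq|\mu|$.
\end{proof}

To apply Theorem \ref{thm_transfer} in a family, we need one line bundle adapted to all $W_a$. It is provided by the next lemma, in which the bound on $q$ does not depend on $a$.

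\begin{LEM}\label{lem_vanishing_W}
For every $a\in\QQ$, there exists $n_0$ such that
$$
H^1(W_a,\cO(n)\otimes\pi^*\cO_B(q))=0,\quad\textrm{for all }n\geq n_0\textrm{ and }q\geq3.
$$
\end{LEM}
\begin{proof}
By Proposition \ref{prop_W}.(2) and the projection formula, there exists $n_0$ such that the group in question is $H^1(B,\cA_n(q))$, for $n\geq n_0$ and all $q$. By Lemma \ref{lem_subalgebra}.(3), the sheaf $\cA_n$ contains a sum of copies of $h_*\cO_C(-2\Delta)$, and the quotient has finite support. It remains to note that $\cO_C(-2\Delta)\otimes h^*\cO_B(q)$ has degree $q(g+1)-2(g+2)\geq-1$, so its first cohomology vanishes.
\end{proof}

\section{Undecidability}\label{sec_undecidable}

We perform the construction of Section \ref{sec_transfer} for all the schemes $W_a$ simultaneously. The result is a single algebraic family, so the reduction from $\Sigma$ amounts to substituting a value for $a$ in a fixed finite list of polynomials.

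\subsection{A family with prescribed jumps of the stable base locus}\label{ssec_family}~\\

\begin{THM}\label{thm_family}
Let $\Sigma\subset\NN$ be recursively enumerable and $S=\Spec\QQ[a]$. There exist $b\geq1$, a projective bundle $\cX$ over $\PP^1\times\PP^b\times S$, a line bundle $\cL$ on $\cX$, closed subsets $\cZ\subset\cW\subset\cX$ and a section $x\colon S\to\cX$, such that the fibers over every $a\in\NN$ have the following properties.
\begin{enumerate}
\item The line bundle $L_a$ on $X_a$ is nef and big.
\item The subset $W_a$ has codimension at least two in $X_a$, and $x_a\in W_a\setminus Z_a$.
\item If $a\in\Sigma$, then $\SB(L_a)=Z_a$. If $a\notin\Sigma$, then $\SB(L_a)=W_a$.
\end{enumerate}
\end{THM}
\begin{proof}
Choose $\Phi$ as in Section \ref{ssec_diophantine}. Let $\pi\colon\cW\to B\times S$ and $\cZ\subset\cW$ be given by Section \ref{ssec_W}, for $\Lambda=\QQ[a]$. By Lemma \ref{lem_subalgebra}.(2), the scheme-theoretic fiber of $\cW$ over $a\in\QQ$ is $W_a$. The fiber of $\cZ$ is $Z_a$. Let $x$ be the composite of $\nu$ with the constant section $(\infty,[1:0:\ldots:0])$ of $C\times\PP^g\times S$. By Proposition \ref{prop_W}.(4), it does not meet $\cZ$.

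Choose $m\geq1$ such that $\cO_\cW(m)$ is $\pi$-very ample. For some $c\geq0$ and $b\geq1$, the sheaf $\pi_*\cO_\cW(m)\otimes\cO_B(c)$ on $B\times S$ is generated by $b+1$ global sections. They define a closed embedding
$$
\cW\subset Y\times S,\qquad Y=B\times\PP^b,
$$
under which $M=\cO_Y(-c,1)$ restricts to $\cO_\cW(m)$. By Proposition \ref{prop_base_locus_W}, the line bundle $M$ is nef on every $W_a$.

Put $A=\cO_Y(c+3,1)$. Both $A$ and $A\otimes M=\cO_Y(3,2)$ are ample, and
$$
(A^j\otimes M^k)|_{W_a}=\cO_{W_a}\big(m(j+k)\big)\otimes\pi^*\cO_B\big((2c+3)j\big).
$$
By Lemma \ref{lem_vanishing_W}, the line bundle $A$ is adapted to every $W_a$.

For $l\gg0$, the ideal of $\cW$ twisted by $\cO_Y(l,l)$ is generated by finitely many global sections. Hence $\cW$ is the zero scheme of a section $f$ of $\cG=\cO_Y(l,l)^{\oplus r}$ over $Y\times S$, and $W_a$ is the zero scheme of its restriction $f_a$. Choose $\psi$ on $Y$ as in Section \ref{ssec_bundle}. Formula \eqref{eqtn_K} defines a vector bundle $\cK$ on $Y\times S$, and it commutes with restriction to the fibers over $S$. Let $\cX$ be the bundle of lines in $\cK$ and $\cL=M\otimes\xi^2$. As in Lemma \ref{lem_bundle}, the equations $s_1=\ldots=s_N=0$ define a copy of $\cW$ in $\cX$.

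The pair $(X_a,L_a)$ is the one attached to $W_a$ in Section \ref{ssec_bundle}. Thus (1) and (2) follow from Proposition \ref{prop_nef_big} and Lemma \ref{lem_bundle}. By Theorem \ref{thm_transfer},
$$
\SB(L_a)=\SB(\cO_{W_a}(m))=\SB(\cO_{W_a}(1)).
$$
Now (3) follows from Proposition \ref{prop_base_locus_W} and the choice of $\Phi$.
\end{proof}

\begin{REM}
The numerical base loci of \cite{ELMNP} do not see $\Sigma$. Indeed, $\SB_-(L_a)$ is empty, as $L_a$ is nef. By \eqref{eqtn_decomposition}, we have $\SB_+(L_a)\subset W_a$. Equality holds because $W_a$ is covered by the curves $\nu(C\times\{y\})$, on which $L_a$ has degree zero.
\end{REM}

\subsection{Semiample and mobile line bundles}\label{ssec_decision}~\\

We fix a recursively enumerable set $\Sigma$ which is not recursive, and a family as in Theorem \ref{thm_family}.

\begin{THM}\label{thm_undecidable}
There is no algorithm which answers any one of the following questions about rational varieties over $\QQ$ of dimension $\dim\cX-1$.
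\begin{enumerate}
\item Is a given line bundle on a smooth quasi-projective variety semiample?
\item Is a given nef and big line bundle on a smooth projective variety mobile?
\item Does a given rational point of a smooth projective variety lie in the stable base locus of a given nef and big line bundle?
\end{enumerate}
\end{THM}
\begin{proof}
For each question, we give a family over $S$ such that the answer for the fiber over $a\in\NN$ determines whether $a\in\Sigma$. The family is described by finitely many polynomials with coefficients in $\QQ[a]$, so its fiber can be computed from $a$. An algorithm for the question would then make $\Sigma$ recursive.

For (3), we take $(X_a,L_a,x_a)$. By Theorem \ref{thm_family}, the point $x_a$ lies in $\SB(L_a)$ if and only if $a\notin\Sigma$.

For (1), we take the restriction of $L_a$ to $U_a=X_a\setminus Z_a$. Since $X_a$ is smooth and $Z_a$ has codimension at least two, every section of $L_a^k$ over $U_a$ extends to $X_a$. Hence $\SB(L_a|_{U_a})=\SB(L_a)\setminus Z_a$. This set is empty if $a\in\Sigma$, and it contains $x_a$ otherwise.

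For (2), let $\sigma\colon X'_a\to X_a$ be the blow-up of $x_a$. The line bundle $\sigma^*L_a$ is nef and big. As $\sigma_*\cO_{X'_a}=\cO_{X_a}$, its stable base locus is $\sigma^{-1}(\SB(L_a))$. If $a\in\Sigma$, it is a copy of $Z_a$, so $\sigma^*L_a$ is mobile. If $a\notin\Sigma$, it contains the exceptional divisor.
\end{proof}

\begin{COR}
There is no computable function $\kappa\colon\NN\to\NN$ such that, for every $a\in\NN$, the equality $\Bs(L_a^k)=\SB(L_a)$ holds for some $1\leq k\leq\kappa(a)$.
\end{COR}
\begin{proof}
For given $a$ and $k$, one can compute $H^0(X_a,L_a^k)$ and check whether all its elements vanish at $x_a$. Doing so for all $k\leq\kappa(a)$ would decide whether $a\in\Sigma$.
\end{proof}

\subsection{Null cones of solvable groups}\label{ssec_invariants}~\\

Rings of sections appear as invariants of vector groups in the counterexamples of M.~Nagata \cite{Nag} and S.~Mukai \cite{Muk} to Hilbert's fourteenth problem. We describe the section ring of $L_a$ in the same way. The \emph{null cone} of a representation is the common zero set of the invariants which vanish at $0$.

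\begin{PROP}\label{prop_invariants}
There exist a group $G=\GG_a^m\rtimes\GG_m^2$ and linear representations of $G$ on a fixed vector space $V$, depending polynomially on $a$, whose ring of invariants is $\bigoplus_{k\geq0}H^0(X_a,L_a^k)$ for every $a\in\NN$. One can compute from $a$ a vector $v_a\in V$ which lies in the null cone if and only if $x_a\in\SB(L_a)$.
\end{PROP}
\begin{proof}
The product of A.~Beilinson's resolutions \cite{Bei} is a resolution of the diagonal of $Y=\PP^1\times\PP^b$. Its term of homological degree $l$ is the sum of the bundles $\cO_Y(-i,-j)\boxtimes\Omega^{i,j}$ with $i+j=l$, where $\Omega^{i,j}=\Omega^i_{\PP^1}(i)\boxtimes\Omega^j_{\PP^b}(j)$. Take $n$ so large that the bundles $\Omega^{i,j}\otimes\cK(n,n)$ on $Y\times S$ have no higher cohomology. Their modules of global sections are finite and torsion free over $\QQ[a]$, hence free. Tensoring the resolution with $\cK(n,n)$ on the second factor and pushing it forward to the first one, we get a presentation
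$$
\cO(-1,0)^{\oplus m'}\oplus\cO(0,-1)^{\oplus m''}\xrightarrow{(\tau',\tau'')}\cO^{\oplus q}\to\cK(n,n)\to0
$$
on $Y\times S$. It remains exact on each fiber over $S$. The entries of the matrices $\tau'_a$ and $\tau''_a$ are linear forms in the homogeneous coordinates $p'$ on $\PP^1$ and $p''$ on $\PP^b$, respectively.

Let $V=\AAA^2\times\AAA^{b+1}\times\AAA^q$ and $m=m'+m''$. The group $\GG_a^m$ acts linearly on $V$ by
$$
(u',u'')\cdot(p',p'',w)=\big(p',\,p'',\,w+\tau'_a(p')u'+\tau''_a(p'')u''\big).
$$
Put $\widetilde Y=(\AAA^2\setminus0)\times(\AAA^{b+1}\setminus0)$. The open subset $\widetilde Y\times\AAA^q\subset V$ has complement of codimension at least two, so it has the same functions as $V$. It maps onto the total space of the pull-back of $\cK_a(n,n)$ to $\widetilde Y$. This map is a surjection of vector bundles, and its fibers are the orbits of $\GG_a^m$. Hence the $\GG_a^m$-invariants of degree $(i,j,l)$ in $(p',p'',w)$ form the space
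$$
H^0\big(Y,\Sym^l(\cK_a(n,n)^\vee)\otimes\cO(i,j)\big)=H^0\big(X_a,\xi^l\otimes\cO(i-nl,j-nl)\big).
$$
The line bundle $L_a^k$ corresponds to the degree $k\chi$, where $\chi=(2n-c,\,2n+1,\,2)$.

The torus $\GG_m^3$ scales the three factors of $V$. It normalises the action of $\GG_a^m$, with weights independent of $a$. The vector $\chi$ is primitive, so the kernel of the character $\chi$ is a torus $\GG_m^2$. For $G=\GG_a^m\rtimes\ker\chi$, the ring of invariants is $\bigoplus_{k\geq0}H^0(X_a,L_a^k)$.

Let $v_a=(p',p'',w)$, where $(p',p'')\in\widetilde Y(\QQ)$ lies over the image of $x_a$ in $Y$, and $w\in\QQ^q$ maps to a generator of the line $x_a$. Such a vector is found by linear algebra. For $k\geq1$, an invariant of degree $k\chi$ vanishes at $0$. It vanishes at $v_a$ if and only if the corresponding section of $L_a^k$ vanishes at $x_a$.
\end{proof}

\begin{COR}\label{cor_nullcone}
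Let $G$ be as in Proposition \ref{prop_invariants}. No algorithm decides whether a given rational vector lies in the null cone of a given linear representation of $G$ over $\QQ$. No algorithm computes a finite separating set of invariants for such a representation.
\end{COR}
\begin{proof}
By Proposition \ref{prop_invariants} and Theorem \ref{thm_family}, the vector $v_a$ lies in the null cone if and only if $a\notin\Sigma$. This gives the first statement. Given a finite separating set, one decides whether $v_a$ lies in the null cone by comparing the values of its elements at $v_a$ and at $0$. This gives the second one.
\end{proof}

\end{document}
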